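# A SHORT PROOF OF THE LIL FOR CANONICAL $U$-STATISTICS

Claude

*Autonomous unpublished manuscript*

We give an elementary, self-contained proof of the theorem of Adamczak and Latała which characterizes the kernels of arbitrary order that satisfy the bounded law of the iterated logarithm. A truncation level chosen by the pigeonhole principle reduces the upper bound to a direct computation of moments.

**1. Introduction.** For sums of i.i.d. random variables, the bounded law of the iterated logarithm (LIL) holds exactly when the summands are centered and square integrable. For canonical $U$-statistics square integrability is still sufficient (Arcones and Giné [5]), but it is no longer necessary (Giné and Zhang [10]). The right conditions were found by Giné, Kwapień, Latała and Zinn [9] for kernels of order 2, and by Adamczak and Latała [2] for all orders. The latter result was extended to Hilbert spaces in [3].

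The proof in [2] is long and has deep prerequisites. Its sufficiency part applies Adamczak's moment inequality [1] after a truncation in five steps. That inequality rests on Talagrand's inequality for empirical processes and on Latała's estimates for Gaussian chaoses [12]. The proof also needs decoupling of tail probabilities [7], a maximal inequality for i.i.d. random vectors, the results of [10], a Marcinkiewicz law of large numbers and the converse central limit theorem [11]. The Gaussian ingredient has since been simplified by Lehec [13] and Aden-Ali [4], and extended by Zhao [16]. We know of no simplification of the rest.

In this paper we prove the theorem using only textbook facts: the inequalities of Doob and Paley–Zygmund, symmetrization of sums, Wick's formula, the Borel–Cantelli lemmas and the Hewitt–Savage law. The Gaussian estimate is proved as well, by the method of [4].

The main new point is the choice of truncation. At sample size $2^n$ one needs moments of order $p\approx\log n$. We truncate the kernel at a level suited to a smaller sample size $2^m$, where $n-m$ is of the order of a fixed power of $p$. This has three effects.

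- There are so many possible values of $m$ that, for one of them, truncation hardly increases the relevant norms of the kernel.
- The truncated kernel is so small that all non-Gaussian terms of the $p$th moment can be discarded by a crude count.
- The part of the kernel between levels $m$ and $n$ is controlled by a moment of fixed order.

Ideas taken from earlier work are credited where they are used.

**2. Notation.** Fix $d\ge1$. Let $X_i$ and $X_i^{(l)}$ ($i\ge1$, $l\le d$) be i.i.d. random variables with values in a Polish space $\Sigma$. Let $\varepsilon_i^{(l)}$ be independent symmetric signs, independent of these variables. Probability with respect to the signs alone is denoted by $\mathbb P_\varepsilon$.

For $\mathrm i=(i_1,\dots,i_d)$ put $|\mathrm i|=\max_l i_l$, $\mathrm i_J=(i_l)_{l\in J}$ and
$$\mathbf X_{\mathrm i}=(X_{i_1},\dots,X_{i_d}),\qquad \mathbf X^{\rm dec}_{\mathrm i}=(X^{(1)}_{i_1},\dots,X^{(d)}_{i_d}),\qquad \epsilon_{\mathrm i}=\varepsilon^{(1)}_{i_1}\cdots\varepsilon^{(d)}_{i_d}.$$
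The same notation is used with $\mathrm i_J$ in place of $\mathrm i$. Let $I_n^d$ be the set of all $\mathrm i$ with distinct coordinates and $|\mathrm i|\le n$. For a measurable $f:\Sigma^d\to\mathbb R$ define
$$U_n(f)=\sum_{\mathrm i\in I_n^d}f(\mathbf X_{\mathrm i}),\qquad R_n(f)=\sum_{|\mathrm i|\le n}\epsilon_{\mathrm i}f(\mathbf X^{\rm dec}_{\mathrm i}).$$

We regard a kernel $f$ as a function of $(X_1,\dots,X_d)$. For $I\subseteq I_d=\{1,\dots,d\}$, the operator $\mathbb E_I$ integrates out $X_I=(X_l)_{l\in I}$. In particular $\mathbb E_\varnothing$ is the identity. A kernel $f$ is *canonical*, or completely degenerate, if it is integrable and $\mathbb E_lf=0$ a.s. for every $l$. The Hoeffding projection $\pi f=\prod_{l\le d}(\mathrm{Id}-\mathbb E_l)f$ of an integrable kernel is canonical, and $\pi f=f$ a.s. when $f$ is canonical.

The symbol $L_d$ stands for a constant which depends only on $d$ and may change from one occurrence to the next.

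**3. The main result.** Let $\mathcal P_{I_d}$ be the set of partitions of $I_d$ into nonempty blocks, and let $\deg\mathcal J$ be the number of blocks of $\mathcal J$.

DEFINITION 1. For an integrable kernel $h$, a partition $\mathcal J=\{J_1,\dots,J_k\}\in\mathcal P_{I_d}$ and $u>0$, let
$$\|h\|_{\mathcal J,u}=\sup\Big\{\mathbb E\Big[h\prod_{j=1}^kf_j(X_{J_j})\Big]:\ \|f_j\|_2\le1,\ \|f_j\|_\infty\le u\text{ for all }j\Big\}.$$
For $h\in L^2$, the supremum without the bounds on $\|f_j\|_\infty$ is denoted by $\|h\|_{\mathcal J}$.

Put
$$\Lambda(h)=\limsup_{n\to\infty}\frac{|U_n(h)|}{(n\log\log n)^{d/2}},\qquad D(h)=\max_{\mathcal J\in\mathcal P_{I_d}}\limsup_{u\to\infty}\frac{\|h\|_{\mathcal J,u}}{(\log\log u)^{(d-\deg\mathcal J)/2}}.$$
By the Hewitt–Savage law, $\Lambda(h)$ is a.s. equal to a constant in $[0,\infty]$.

THEOREM 1 (Adamczak and Latała [2]). *Let $h:\Sigma^d\to\mathbb R$ be measurable and symmetric. Then $\Lambda(h)<\infty$ if and only if $h$ is canonical and $D(h)<\infty$. In that case*
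$$L_d^{-1}D(h)\le\Lambda(h)\le L_dD(h).$$

**4. Preliminaries. Four inequalities.**

4.1. *Moments of Gaussian chaoses.* For a finite real array $A=(a_{\mathrm i})$ and $\mathcal J=\{J_1,\dots,J_k\}$, let $\|A\|_{\mathcal J}$ be the supremum of $\sum_{\mathrm i}a_{\mathrm i}\prod_jx^{(j)}_{\mathrm i_{J_j}}$ over arrays $x^{(j)}$ of Euclidean norm $|x^{(j)}|\le1$. For arrays, and in the same way for kernels, write
$$M_p(A)=\max_{\mathcal J\in\mathcal P_{I_d}}p^{\deg\mathcal J/2}\|A\|_{\mathcal J}.$$
The following estimate is due to Latała [12]. The proof is Aden-Ali's argument [4], written in exponential form.

LEMMA 1. *If $G^{(1)},\dots,G^{(d)}$ are independent standard Gaussian vectors and $p\ge2$ is even, then*
$$\Big\|\sum_{\mathrm i}a_{\mathrm i}G^{(1)}_{i_1}\cdots G^{(d)}_{i_d}\Big\|_p\le L_dM_p(A).$$

PROOF. For $d=1$ the left side is at most $\sqrt p\,|A|$. Let $d\ge2$ and normalize so that $M_p(A)=p$. Put $G=G^{(d)}$ and $A'=(\sum_{i_d}a_{\mathrm i}G_{i_d})_{i_1,\dots,i_{d-1}}$. By the induction hypothesis, applied conditionally on $G$, it suffices to show that $Y=p^{k/2}\|A'\|_{\mathcal J}$ satisfies $\|Y\|_p\le L_dp$ for each partition $\mathcal J=\{J_1,\dots,J_k\}$ of $I_{d-1}$.

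We have $Y=\sup\langle B(x),G\rangle$, where $x=(x^{(1)},\dots,x^{(k)})$ ranges over $|x^{(j)}|\le\sqrt p$ and $B$ is the $k$-linear map
$$B(x)=\Big(\sum_{i_1,\dots,i_{d-1}}a_{\mathrm i}\prod_jx^{(j)}_{\mathrm i_{J_j}}\Big)_{i_d}.$$
Let $\theta=(\theta^{(1)},\dots,\theta^{(k)})$ be standard Gaussian and independent of $G$, and fix an admissible $x$. Then $\mathbb EB(x+\theta)=B(x)$. Expand $B(x+\theta)$ into $2^k$ orthogonal terms, according to the set $K$ of arguments in which $\theta$ appears. The second moment of such a term is the sum of squares of the entries of $A$ contracted with the $x^{(j)}$, $j\notin K$. It is therefore at most $p^{k-\#K}\|A\|_{\mathcal K}^2$, where $\mathcal K$ consists of the blocks $J_j$, $j\notin K$, and one block containing the rest of $I_d$. As $\deg\mathcal K=k-\#K+1$, this is at most $p$. Thus $\mathbb E|B(x+\theta)|^2\le2^kp$.

The variable $Z=\mathbb E_\theta\exp(\langle B(\theta),G\rangle-\frac12|B(\theta)|^2)$ has mean one. Shifting $\theta$ by $x$ and using Jensen's inequality, we get
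$$\begin{aligned}Z&=\mathbb E_\theta\exp\big(\langle B(x+\theta),G\rangle-\tfrac12|B(x+\theta)|^2-\langle x,\theta\rangle-\tfrac12|x|^2\big)\\&\ge\exp\big(\langle B(x),G\rangle-2^dp\big).\end{aligned}$$
Hence $Y\le2^dp+\log Z$, so that $\mathbb P(Y>2^dp+t)\le e^{-t}$ and $\|Y\|_p\le(2^d+1)p$. □

4.2. *Moments of randomized $U$-statistics.* We expand the moments into diagrams and compare them with Gaussian ones. This method was developed for $U$-statistics by Major [14]. For pairings, inequality (4) below is a case of Finner's inequality [8].

LEMMA 2. *Let $q\ge2$ be even, $\sigma>0$ and $0<\delta\le1$. Suppose that*
$$\|f\|_2\le\sigma,\qquad \mathbb E_If^2\le\delta^2\sigma^2N^{\#I^c}\quad\text{for all }I\subsetneq I_d.\tag{1}$$
*Then $R=N^{-d/2}R_N(f)$ satisfies*
$$\mathbb ER^q\le q^{dq}\sigma^{q-2}\|f\|_2^2\tag{2}$$
*and*
$$\mathbb ER^q\le(L_dM_q(f))^q+q^{dq}\delta\sigma^q.\tag{3}$$

PROOF. Taking $I=\varnothing$ in (1) shows that $f$ is bounded. A *diagram* is a $d$-tuple $\Gamma=(\Gamma_1,\dots,\Gamma_d)$ of partitions of $\{1,\dots,q\}$ into blocks of even size. There are at most $q^{dq}$ diagrams. Attach an independent copy of $X_1$ to each block of each $\Gamma_l$. Let $\tau(\Gamma)$ be the expectation of the product of $q$ copies of $f$, where the $l$th argument of the $r$th copy is the variable attached to the block of $\Gamma_l$ containing $r$. Integrating out the signs gives
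$$\mathbb ER_N(f)^q=\sum_\Gamma\nu(\Gamma)\tau(\Gamma),\qquad\nu(\Gamma)=\prod_{l=1}^dN(N-1)\cdots(N-\deg\Gamma_l+1).$$

Let $K_r$ be the set of those $l$ for which $r$ is the first or the last element of its block in $\Gamma_l$. Then $\sum_r\#K_r=2\sum_l\deg\Gamma_l$, so $\nu(\Gamma)\le\prod_rN^{\#K_r/2}$. We claim that
$$|\tau(\Gamma)|\le\prod_{r=1}^q\|\mathbb E_{K_r}f^2\|_\infty^{1/2}.\tag{4}$$
Let $\Phi_r$ be the product of the first $r$ factors, integrated over the variables which occur in no later factor. Thus $\Phi_0=1$ and $\Phi_q=\tau(\Gamma)$. Among the variables of the $r$th factor, let $y$ denote those occurring for the first time and $z$ those occurring for the last time. By the Cauchy–Schwarz inequality,
$$\Phi_r^2=(\mathbb E_z[\Phi_{r-1}f])^2\le\mathbb E_z\Phi_{r-1}^2\cdot\mathbb E_zf^2.$$
Since $\Phi_{r-1}$ does not depend on $y$, integrating first over $y$ gives $\|\Phi_r\|_2^2\le\|\Phi_{r-1}\|_2^2\|\mathbb E_{K_r}f^2\|_\infty$. This proves (4).

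It follows that the contribution of $\Gamma$ to $\mathbb ER^q$ is at most $\prod_r\beta_r$, where
$$\beta_r^2=N^{-\#K_r^c}\|\mathbb E_{K_r}f^2\|_\infty.$$
Here $\beta_r=\|f\|_2$ if $K_r=I_d$, and $\beta_r\le\delta\sigma$ otherwise. As $K_1=K_q=I_d$, we obtain (2).

If some block has more than two elements, then $K_r\ne I_d$ for some $r$, and the contribution is at most $\delta\sigma^q$. The remaining diagrams are the *pairings*, and they have a common weight $0\le\nu\le N^{dq/2}$. So (3) will follow from
$$\sum_{\Gamma\text{ a pairing}}\tau(\Gamma)\le(L_dM_q(f))^q.\tag{5}$$
Expand $f=\sum_{\mathrm i}a_{\mathrm i}\,e_{i_1}\otimes\dots\otimes e_{i_d}$, where $(e_i)$ is an orthonormal basis of $L^2(X_1)$. If the expansion is finite, Wick's formula identifies the left side of (5) with the $q$th moment of the Gaussian chaos with coefficients $a_{\mathrm i}$, and Lemma 1 applies. In general, restrict the expansion to $|\mathrm i|\le m$, which does not increase $M_q$, and let $m\to\infty$. The passage to the limit is justified because the proof of (4) allows $q$ different kernels, so that $\tau(\Gamma)$ is a bounded multilinear form on $L^2$ for every pairing $\Gamma$. □

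4.3. *A lower bound for Rademacher chaoses.* Suppose that $p$ divides $N$, and cut $\{1,\dots,N\}$ into intervals $T_1,\dots,T_p$ of equal length. For a nonempty $J\subseteq I_d$ put
$$Q(J,b)=\{\mathrm i_J:|\mathrm i_J|\le N,\ i_{\max J}\in T_b\}.$$
The next lemma is a variant of [2], Lemma 3. The device of cutting a Rademacher sum into $p$ groups goes back to Montgomery-Smith [15].

LEMMA 3. *Let $\{J_1,\dots,J_k\}\in\mathcal P_{I_d}$ and suppose that $\sum_{\mathrm i_{J_j}\in Q(J_j,b)}(\alpha^{(j)}_{\mathrm i_{J_j}})^2\le1$ for all $j\le k$ and $b\le p$. Then for every real array $(a_{\mathrm i})_{|\mathrm i|\le N}$,*
$$\mathbb P\Big(\Big|\sum_{\mathrm i}a_{\mathrm i}\epsilon_{\mathrm i}\Big|\ge c_d\Big|\sum_{\mathrm i}a_{\mathrm i}\prod_{j=1}^k\alpha^{(j)}_{\mathrm i_{J_j}}\Big|\Big)\ge c_d2^{-dp},$$
*where $c_d>0$ depends only on $d$. In particular, taking $k=p=1$,*
$$\mathbb P\Big(\Big|\sum_{\mathrm i}a_{\mathrm i}\epsilon_{\mathrm i}\Big|\ge c_d\Big(\sum_{\mathrm i}a_{\mathrm i}^2\Big)^{1/2}\Big)\ge c_d2^{-d}.\tag{6}$$

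PROOF. Put $c=3^{-d}/4$ and assume first that $k=1$. Let
$$S_b=\sum_{\mathrm i\in Q(I_d,b)}a_{\mathrm i}\epsilon_{\mathrm i},\qquad V=\sum_b|S_b|,\qquad s=\sum_b\|S_b\|_2.$$
Then $\|V\|_2\le s$ and $|\sum a_{\mathrm i}\alpha^{(1)}_{\mathrm i}|\le s$. The bound $\mathbb E(\sum x_i\varepsilon_i)^4\le3|x|^4$, iterated with Minkowski's inequality, gives $\mathbb ES_b^4\le3^d\|S_b\|_2^4$. By Hölder's inequality $\mathbb EV\ge3^{-d/2}s$, and by the Paley–Zygmund inequality $\mathbb P(V\ge cs)\ge c$.

Reversing the signs $\varepsilon^{(d)}_i$, $i\in T_b$, changes the sign of $S_b$ and leaves the other sums unchanged. One of the $2^p$ combinations of these reversals makes all the $S_b$ nonnegative. Therefore
$$\mathbb P\Big(\Big|\sum a_{\mathrm i}\epsilon_{\mathrm i}\Big|\ge c\Big|\sum a_{\mathrm i}\alpha^{(1)}_{\mathrm i}\Big|\Big)\ge c2^{-p}.$$
The same $c$ works for chaoses of order less than $d$.

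For general $k$ put $Z_j=\sum_{\mathrm i}a_{\mathrm i}\prod_{r\le j}\epsilon_{\mathrm i_{J_r}}\prod_{r>j}\alpha^{(r)}_{\mathrm i_{J_r}}$. Given the signs belonging to $J_1,\dots,J_{j-1}$, the case just proved shows that $|Z_j|\ge c|Z_{j-1}|$ with probability at least $c2^{-p}$. The lemma follows with $c_d=c^d$. □

4.4. *A weak law of large numbers.*

LEMMA 4. *Let $Q$ be a product of $r\le d$ finite sets of indices, each with at least $M$ elements. For an integrable $\phi:\Sigma^r\to\mathbb R$,*
$$\mathbb E\Big|\frac1{\#Q}\sum_{\mathrm i\in Q}\phi(\mathbf X^{\rm dec}_{\mathrm i})-\mathbb E\phi\Big|\le(d+2\mathbb E|\phi|^{3/2})M^{-1/6}.$$

PROOF. Two summands are independent unless their indices agree in some coordinate, which happens for a fraction at most $d/M$ of the pairs. So the average of $\phi'=\phi\mathbf 1_{\{|\phi|\le M^{1/3}\}}$ has variance at most $dM^{-1/3}$. The remainder contributes at most $2\mathbb E|\phi-\phi'|\le2M^{-1/6}\mathbb E|\phi|^{3/2}$. □

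**5. Passing between $U_n$ and $R_n$.** We need one statement in each direction. The first is essentially due to Giné and Zhang [10] and rests on polarization, as in [11]. It assumes no integrability.

LEMMA 5. *Let $h$ be symmetric with $\Lambda(h)<1$. Put $t_n=L_d(2^n\log n)^{d/2}$, with $L_d$ large enough, and*
$$\eta_n=\max_{s^{(l)}_i=\pm1}\mathbb P\Big(\Big|\sum_{|\mathrm i|\le2^n}s^{(1)}_{i_1}\cdots s^{(d)}_{i_d}h(\mathbf X^{\rm dec}_{\mathrm i})\Big|>t_n\Big).$$
*Then $\sum_n\eta_n<\infty$.*

PROOF. Cut the positive integers into consecutive intervals $B_1,B_2,\dots$ with $\#B_n=d2^n$, and let $P_n=B_1\cup\dots\cup B_{n-1}$. For a finite set $A$, let $U(A)$ be the sum of $h(\mathbf X_{\mathrm i})$ over all $\mathrm i\in A^d$ with distinct coordinates. If $A_{n,1},\dots,A_{n,d}$ are disjoint deterministic subsets of $B_n$, then
$$d!\sum_{\mathrm i\in A_{n,1}\times\dots\times A_{n,d}}h(\mathbf X_{\mathrm i})=\sum_{K\subseteq I_d}(-1)^{d-\#K}\,U\Big(P_n\cup\bigcup_{l\in K}A_{n,l}\Big).\tag{7}$$
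Indeed, the alternating sum retains exactly those $\mathrm i$ which meet every $A_{n,l}$.

For fixed $K$, a deterministic rearrangement inside each $B_n$ turns all the sets $P_n\cup\bigcup_{l\in K}A_{n,l}$ into initial segments, of length at most $d2^{n+1}$. The rearranged sample is again i.i.d., so it obeys the same LIL. Hence, almost surely, (7) is bounded in absolute value by $L_d(2^n\log n)^{d/2}$ for all large $n$.

For each $n$ choose signs attaining $\eta_n$. Realize the corresponding sum $V_n$ by using $d$ disjoint parts of $B_n$ as the $d$ independent samples. Splitting each part according to the signs writes $V_n$ as a signed sum of $2^d$ sums over product sets as in (7). Thus a.s. $|V_n|\le t_n$ for all large $n$. The $V_n$ are independent, and the second Borel–Cantelli lemma completes the proof. □

The second statement combines Doob's inequality with standard decoupling and symmetrization of moments (compare [6] and [2], Lemma 1).

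LEMMA 6. *For an integrable kernel $f$, $r\ge1$ and $t>0$,*
$$\mathbb P\Big(\max_{j\le N}|U_j(\pi f)|>t\Big)\le\big((2d)^d\|R_N(f)\|_r/t\big)^r.$$

PROOF. As $\pi f$ is canonical, $(U_j(\pi f))_j$ is a martingale. By Doob's inequality it suffices to show that $\|U_N(\pi f)\|_r\le(2d)^d\|R_N(f)\|_r$.

Assign each of $1,\dots,N$ independently and uniformly to one of $d$ classes $A_1,\dots,A_d$. Then $U_N(\pi f)$ is the average over all assignments of
$$d^d\sum_{\mathrm i\in A_1\times\dots\times A_d}\pi f(\mathbf X_{\mathrm i}).$$
For a fixed assignment, the sum keeps its distribution if $\mathbf X_{\mathrm i}$ is replaced by $\mathbf X^{\rm dec}_{\mathrm i}$. It then becomes the conditional expectation of $S=\sum_{|\mathrm i|\le N}\pi f(\mathbf X^{\rm dec}_{\mathrm i})$ given $(X^{(l)}_i)_{l\le d,\,i\in A_l}$. Hence $\|U_N(\pi f)\|_r\le d^d\|S\|_r$.

Finally, for independent $\xi_i$ we have $\|\sum(\xi_i-\mathbb E\xi_i)\|_r\le2\|\sum\varepsilon_i\xi_i\|_r$. Applied conditionally in the $l$th coordinate, this replaces $\mathrm{Id}-\mathbb E_l$ by the sign $\varepsilon^{(l)}_{i_l}$. After $d$ applications we get $\|S\|_r\le2^d\|R_N(f)\|_r$. □

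**6. Proof of Theorem 1.** Both $\Lambda$ and $D$ are homogeneous. So it is enough to prove two implications: if $\Lambda(h)<1$, then $h$ is canonical and $D(h)\le L_d$; and if $h$ is canonical and $D(h)<2^{-d}$, then $\Lambda(h)\le L_d$.

6.1. *Necessity.* Assume that $\Lambda(h)<1$. Take $t_n$ and $\eta_n$ from Lemma 5 and write $N=2^n$. By Fubini's theorem, the bound $\eta_n$ remains valid when some or all of the signs are random and independent of the sample. In particular $\mathbb P(|R_N(h)|>t_n)\le\eta_n$.

*Step* 1. *Integrability.* Since $\eta_n\to0$, inequality (6), applied conditionally on the sample, shows that with probability tending to one
$$N^{-d}\sum_{|\mathrm i|\le N}h(\mathbf X^{\rm dec}_{\mathrm i})^2\le L_d\log^dn.$$
For $\phi=h^2\wedge N^{1/10}$ and $M=N$ the error in Lemma 4 tends to zero. Therefore $\mathbb E(h^2\wedge2^{n/10})=O(\log^dn)$. It follows that $\mathbb P(|h|>2^{n/20})=O(2^{-n/10}\log^dn)$, and so $\mathbb E|h|^{3/2}<\infty$.

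*Step* 2. *Degeneracy.* Take all signs in the first coordinate equal to one and leave the others random. This gives a chaos of order $d-1$ with coefficients $a_{i_2,\dots,i_d}=\sum_{i_1\le N}h(\mathbf X^{\rm dec}_{\mathrm i})$. By (6), or directly if $d=1$, we have $\sum a_{i_2,\dots,i_d}^2\le L_dt_n^2$ with probability tending to one. On this event the Cauchy–Schwarz inequality gives
$$W_n:=N^{-d}\sum_{i_2,\dots,i_d\le N}|a_{i_2,\dots,i_d}|\le L_dN^{-1/2}\log^{d/2}n.$$
Thus $W_n\to0$ in probability. Since $\|W_n\|_{3/2}\le\|h\|_{3/2}$, also $\mathbb EW_n\to0$. But $\mathbb EW_n\ge\mathbb E|\mathbb E_1h|$ by Jensen's inequality. So $\mathbb E_1h=0$, and by symmetry $h$ is canonical.

*Step* 3. *Growth of the norms.* As in [9] and [2], we evaluate the test functions on the sample. Since $\sum\eta_n<\infty$, for every large $u$ there is an integer $n\in[\log^2u,2\log^2u]$ with $\eta_n\le1/n$. Let $p$ be the largest power of 2 with $2^{2dp}\le n$. Then $p$ divides $N$ and $(\log n)/(4d)\le p\le n$.

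Let $f_1,\dots,f_k$ be admissible in the definition of $\|h\|_{\mathcal J,u}$ and put $F=\prod_jf_j$. Consider the following conditions on the sample:

(a) $\mathbb P_\varepsilon(|R_N(h)|>t_n)<c_d2^{-dp}$;

(b) for all $j\le k$ and $b\le p$, the average of $f_j(\mathbf X^{\rm dec}_{\mathrm i_{J_j}})^2$ over $Q(J_j,b)$ is at most 4;

(c) $N^{-d}\sum_{|\mathrm i|\le N}(hF)(\mathbf X^{\rm dec}_{\mathrm i})\ge\mathbb EhF-1$.

By Markov's inequality, (a) fails with probability at most $c_d^{-1}n^{-1/2}$. By Lemma 4, the probability that (b) or (c) fails is at most
$$dp(d+2u^3)(N/p)^{-1/6}+(d+2u^{3d/2}\mathbb E|h|^{3/2})N^{-1/6}.$$
These bounds do not depend on the $f_j$, and they tend to zero as $u\to\infty$, because $N\ge2^{\log^2u}$ and $p\le\log_2N$. So for large $u$ we may fix a sample satisfying all three conditions.

By (b), Lemma 3 applies to $a_{\mathrm i}=h(\mathbf X^{\rm dec}_{\mathrm i})$ and
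$$\alpha^{(j)}_{\mathrm i_{J_j}}=\tfrac12p^{1/2}N^{-\#J_j/2}f_j(\mathbf X^{\rm dec}_{\mathrm i_{J_j}}).$$
Comparing its conclusion with (a) and using (c), we obtain
$$c_d2^{-k}p^{k/2}N^{d/2}(\mathbb EhF-1)\le t_n.$$
Hence $\mathbb EhF\le L_d(\log n)^{(d-k)/2}\le L_d(\log\log u)^{(d-k)/2}$. This proves that $D(h)\le L_d$.

6.2. *Sufficiency.* Assume that $h$ is canonical and $D(h)<2^{-d}$. If $h\mathbf 1_{\{|h|\le s\}}$ has $L^2$ norm at least one, then after normalization it is an admissible test function for $\|h\|_{\{I_d\},s}$. Therefore
$$\|h\mathbf 1_{\{|h|\le s\}}\|_2\le\max(1,\|h\|_{\{I_d\},s}).\tag{8}$$
In particular $\mathbb E|h|^{3/2}\le1+\sum_{j\ge0}2^{-j/2}\mathbb Eh^2\mathbf 1_{\{|h|\le2^{j+1}\}}<\infty$.

Let $p$ run through the powers of 2. The sets $\mathcal N_p=\{n:2^p\le n<4^p\}$ cover all integers $n\ge2$. Put
$$\Pi_n(f,C)=\mathbb P\Big(\max_{j\le2^n}|U_j(\pi f)|>C(2^np)^{d/2}\Big).$$
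We will show that for all large $p$,
$$\sum_{n\in\mathcal N_p}\Pi_n(h,L_d)\le L_dp^{-1/2}.\tag{9}$$
This suffices. Indeed, $\pi h=h$, the right side of (9) is summable over powers of 2, and $2^np\le4j\log\log j$ whenever $p$ is large, $n\in\mathcal N_p$ and $2^{n-1}<j\le2^n$. So the Borel–Cantelli lemma gives $\Lambda(h)\le L_d$.

From now on $p$ is fixed and large. Truncation by conditional second moments, the first-moment bound for the large values and the fact that only few levels carry much mass all come from [9] and [2]. Here they are applied to a single bounded kernel, which serves for the whole of $\mathcal N_p$.

*Step* 1. *The truncations.* Set
$$\sigma=p^{(d-1)/2},\qquad v=2^{d4^p},\qquad u=v^{4d},\qquad g=h\mathbf 1_{\{|h|\le u\}}.$$
For large $p$ we have $\log\log u\le2p$. The assumption on $D(h)$, inequality (8) and the bound $\mathbb E|h-g|\le u^{-1/2}\mathbb E|h|^{3/2}$ then give
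$$\|h\|_{\mathcal J,v}\le\|h\|_{\mathcal J,u}\le p^{(d-\deg\mathcal J)/2},\qquad\|g\|_2\le\sigma,\qquad\mathbb E|h-g|\le v^{-d}.\tag{10}$$

For $I\subsetneq I_d$ and $m\ge0$ let
$$\rho_I=(\mathbb E_Ig^2)^{1/2},\qquad B_{m,I}=\{\rho_I>\sigma2^{m\#I^c/2}\}.$$
Both depend only on the coordinates in $I^c$. Let $g_m$ equal zero on $\bigcup_{I\subsetneq I_d}B_{m,I}$ and $g$ elsewhere. Then
$$\mathbb E_Ig_m^2\le\sigma^22^{m\#I^c}\qquad\text{for all }I\subseteq I_d.\tag{11}$$
We measure the discarded part by
$$\gamma_m=\sum_{I\subsetneq I_d}2^{m\#I^c/2}\,\mathbb E\rho_I\mathbf 1_{B_{m,I}}.$$
Summing a geometric series gives $\sum_m2^{m\#I^c/2}\mathbf 1_{B_{m,I}}\le4\rho_I/\sigma$. As $\mathbb E\rho_I^2\le\sigma^2$, we get
$$\sum_{m\ge0}\gamma_m\le2^{d+2}\sigma.\tag{12}$$

*Step* 2. *A good level.* Let $w=p^{d^2+1}$, so that $2w<2^p$ for large $p$. By (12), for every $n\in\mathcal N_p$ there is an integer $m=m(n)$ with
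$$n-2w<m\le n-w,\qquad\gamma_m\le2^{d+2}\sigma/w\le\sigma^{-d}.$$
We claim that for this $m$,
$$M_p(g_m)\le3p^{d/2}.\tag{13}$$

Fix $\mathcal J=\{J_1,\dots,J_k\}$ and $F=\prod_jf_j(X_{J_j})$ with $\|f_j\|_2\le1$. We must show that $\mathbb Eg_mF\le3p^{(d-k)/2}$, so we may assume that $\mathbb Eg_mF\ge1$. For $j=1,\dots,k$ in turn, replace $f_j$ by
$$\phi_j/\|\phi_j\|_2,\qquad\text{where }\phi_j=\mathbb E_{J_j^c}\Big[g_m\prod_{r\ne j}f_r\Big].$$
This changes $\mathbb Eg_mF$ from $\mathbb E\phi_jf_j$ to $\|\phi_j\|_2$, which is at least as large. In particular $\|\phi_j\|_2\ge1$. By the Cauchy–Schwarz inequality $\phi_j^2\le\mathbb E_{J_j^c}g_m^2$, so by (11) the new functions satisfy
$$\mathbb E_Kf_j^2\le\sigma^22^{m\#(J_j\setminus K)}\qquad\text{for all }K\subseteq J_j.$$
Taking $K=\varnothing$ gives $\|f_j\|_\infty\le\sigma v^{1/2}\le v$. Taking $K=I\cap J_j$ and multiplying over $j$ gives $\mathbb E_IF^2\le\sigma^{2d}2^{m\#I^c}$. Hence
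$$\mathbb E|(g-g_m)F|\le\sum_{I\subsetneq I_d}\mathbb E\big[\mathbf 1_{B_{m,I}}\rho_I(\mathbb E_IF^2)^{1/2}\big]\le\sigma^d\gamma_m\le1.$$
Together with (10) this yields
$$\mathbb Eg_mF\le\|h\|_{\mathcal J,v}+v^d\,\mathbb E|h-g|+1\le3p^{(d-k)/2},$$
and (13) is proved.

*Step* 3. *Summation.* For $n\in\mathcal N_p$ write $N=2^n$ and $m=m(n)$, and decompose
$$h=g_m+(g_n-g_m)+(h-g_n).$$
We apply Lemma 6 to the three parts with three different exponents.

(a) *The small part.* By (11), the kernel $g_m$ satisfies (1) with $\delta=2^{-w/2}$. Since $w\ge p^2$, we have $p^{dp}\delta\le1$ for large $p$. So (3) with $q=p$ and (13) give $\|R_N(g_m)\|_p\le L_d(Np)^{d/2}$. By Lemma 6 with $r=p$, there is a constant $C$, depending only on $d$, such that $\Pi_n(g_m,C)\le8^{-p}$. As $\#\mathcal N_p\le4^p$,
$$\sum_{n\in\mathcal N_p}\Pi_n(g_{m(n)},C)\le2^{-p}.$$

(b) *The middle part.* The sets $B_{m,I}$ decrease with $m$. Hence $|g_n-g_m|\le|g_n|$, and $g_n-g_m$ satisfies (1) with $\delta=1$. For the same reason,
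$$\sum_{n\in\mathcal N_p}\|g_n-g_{m(n)}\|_2^2\le\sum_{n\in\mathcal N_p}\big(\|g_n\|_2^2-\|g_{n-2w}\|_2^2\big)\le2w\sigma^2.$$
Using (2) and Lemma 6 with $r=q=2d^2+4$, we get
$$\sum_{n\in\mathcal N_p}\Pi_n(g_n-g_{m(n)},1)\le L_d\,w\sigma^qp^{-dq/2}=L_d\,wp^{-q/2}=L_d/p.$$

(c) *The large part.* Write $g-g_n=\sum_{I\subsetneq I_d}\psi_I$ with $|\psi_I|\le|g|\mathbf 1_{B_{n,I}}$. Use the triangle inequality in the indices $\mathrm i_{I^c}$, and compute the conditional second moment of the sum over $\mathrm i_I$. This gives
$$\mathbb E|R_N(\psi_I)|\le N^{\#I^c+\#I/2}\,\mathbb E\rho_I\mathbf 1_{B_{n,I}},$$
and so $\mathbb E|R_N(g-g_n)|\le N^{d/2}\gamma_n$. Moreover, $\mathbb E|R_N(h-g)|\le N^dv^{-d}\le1$ by (10). Lemma 6 with $r=1$ and (12) now yield
$$\sum_{n\in\mathcal N_p}\Pi_n(h-g_n,1)\le L_dp^{-d/2}\sum_{n\ge0}(\gamma_n+2^{-nd/2})\le L_d\sigma p^{-d/2}=L_dp^{-1/2}.$$

Adding (a), (b) and (c) gives $\sum_{n\in\mathcal N_p}\Pi_n(h,C+2)\le L_dp^{-1/2}$. This is (9), and the theorem is proved. □

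**7. Final remarks.**

REMARK. Symmetry of $h$ was used only for necessity, in (7) and at the end of Step 2 of Section 6.1. The bound $\Lambda(h)\le L_dD(h)$ therefore holds for every canonical kernel.

REMARK. In the sufficiency proof, partitions with more than one block enter only through (13) and part (a) of Step 3. Parts (b) and (c) use just the gap of order $p^{1/2}$ between $\sigma=p^{(d-1)/2}$ and the normalization $p^{d/2}$. This gap is what allows a window of polynomial width $w$ to be removed with a moment of fixed order.

REMARK. Like the argument in [2], the present one determines $\Lambda(h)$ only up to a factor depending on $d$.
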